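\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,width=15.8cm,top=2.5cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ab}{\mathrm{abs}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}

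\begin{document}

\title{Unipotent isomorphisms and the gluing of analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems in the work of Puchol, Zhang and Zhu on
a closed manifold stretched along a hypersurface: the asymptotics of the zeta
determinants, the asymptotics of the Mayer--Vietoris torsion, and the gluing
formula for analytic torsion. An explicit unipotent operator identifies the de
Rham complex with the sum of the complexes of the two pieces, coupled by a map
of finite rank. The gluing formula is the anomaly of this operator. No small
eigenvalues occur in the argument.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Ray and Singer \cite{RS} defined the analytic torsion of a flat vector bundle
$F$ over a closed Riemannian manifold $Z$ by combining the zeta determinants of
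the Hodge Laplacians in all degrees. Multiplying the $L^2$-metric on
$\det H^\bullet(Z,F)$ by this number gives the Ray--Singer metric. The theorems
of Cheeger \cite{Ch}, M\"uller \cite{Mu78} and Bismut--Zhang \cite{BZ} compare
it with a combinatorial metric.

When a hypersurface $Y$ divides $Z$ into two pieces, the gluing formula relates
the Ray--Singer metric of $Z$ to those of the pieces. L\"uck \cite{Lu}, for
unitary $F$, and Br\"uning--Ma \cite{BM}, in general, derived it from
comparison theorems of this kind. There are also direct proofs. Vishik
\cite{Vi} separated the two pieces by a family of transmission conditions along
$Y$. Lesch \cite{Le} gave a much shorter version of this method, valid for all
flat bundles and for many singular spaces. Yan \cite{Ya} used a Witten
deformation by non-Morse functions.

Puchol, Zhang and Zhu \cite{PZZ} inserted a long cylinder along $Y$. They
described the small eigenvalues by scattering theory, found the asymptotics of
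the zeta determinants and of the Mayer--Vietoris torsion, and recovered the
gluing formula in the limit. Earlier results on this degeneration include those
of Hassell \cite{Has}, Park--Wojciechowski \cite{PW} and M\"uller--M\"uller
\cite{MM}.

The purpose of this paper is to prove the three theorems of \cite{PZZ} by
simpler means. We begin with their statements.

Let $Z=Z_1\cup_YZ_2$ be a closed Riemannian manifold of dimension $n$, and let
$F$ be a flat complex vector bundle over $Z$ with a Hermitian metric $h^F$,
which need not be flat. We assume that $Y$ has a collar $(-1,1)\times Y$, with
first coordinate $u$ negative in $Z_1$ and positive in $Z_2$, on which
\begin{equation}\label{eq-product}
g^{TZ}=du^2+g^{TY},\qquad (F,\nabla^F,h^F)\text{ is pulled back from }Y.
\end{equation}
For $2<R\leqslant\infty$ and $j=1,2$, let $Z_{j,R}$ be $Z_j$ with a cylinder of
length $R$ attached, all structures being extended as in \eqref{eq-product}. For
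finite $R$, set $Z_R=Z_{1,R}\cup_YZ_{2,R}$. We write its neck as
$[-R,R]\times Y$, with the cut at $u=0$.

Let $D^F=d^F+d^{F,*}$ be the Hodge--de Rham operator of $Z_R$, let $P$ be the
orthogonal projection onto its kernel, and let $N$ be multiplication by $p$ on
$p$-forms. The function
\begin{equation}\label{eq-theta}
\theta_R(z)=-\tr\big[(-1)^NN\,(D^{F,2})^{-z}(1-P)\big],\qquad \re z>n/2,
\end{equation}
extends meromorphically to $\C$ and is regular at $0$. The same formula defines
$\theta_{1,R}$ on $Z_{1,R}$ with relative boundary conditions, and
$\theta_{2,R}$ on $Z_{2,R}$ with absolute boundary conditions.

Let $\hh=\bigoplus_p\hh^p$ be the space of $F$-valued harmonic forms on $Y$. Let
$C_j$ be the value at $0$ of the scattering matrix of $Z_{j,\infty}$
\cite{Mu94}. It acts on $\hh\oplus du\wedge\hh$ (see \S\ref{s3-1}). Put
$C_{12}=C_2^{-1}C_1$, let $C^p_{12}$ be its restriction to
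$\hh^p\oplus du\wedge\hh^{p-1}$, and set
\begin{equation}\label{eq-chi}
\begin{split}
\chi'&=\sum_{p=0}^n(-1)^pp\,\big\{\dim H^p(Z,F)-\dim H^p_\rel(Z_1,F)
-\dim H^p_\ab(Z_2,F)\big\},\\
\chi'(C_{12})&=\sum_{p=0}^n(-1)^pp\,\dim\Ker(C^p_{12}-1).
\end{split}
\end{equation}
We write $\chi(Y)$ for the Euler characteristic of $Y$, and ${\det}^*$ for the
product of the non-zero eigenvalues.

\begin{thm}\label{thm1}
As $R\to+\infty$,
\begin{equation}
\begin{split}
\theta_R'(0)-\theta_{1,R}'(0)-\theta_{2,R}'(0)
={}&2\chi'\log R+\big(\chi(Y)\rk(F)+\chi'(C_{12})\big)\log2\\
&+\sum_{p=0}^n\frac p2(-1)^p
\log{\det}^*\Big(\frac{2-C^p_{12}-(C^p_{12})^{-1}}4\Big)+\OO(R^{-1}).
\end{split}
\end{equation}
\end{thm}

This is \cite[Theorem 0.1]{PZZ}, where the remainder is $\OO(R^{-1+\e})$ for
every $\e>0$.

An exact sequence $(V^\bullet,\partial)$ of finite dimensional spaces has a
canonical element
\[
\varrho=\bigotimes_i(\partial s_{i-1}\wedge s_i)^{(-1)^i}
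\in\det V^\bullet=\bigotimes_i(\Lambda^{\max}V^i)^{(-1)^i},
\]
where $s_i$ is the exterior product of a lift of a basis of
$V^i/\partial V^{i-1}$. If the $V^i$ carry metrics, the norm of $\varrho$ is
called the torsion of the sequence. We apply this to the Mayer--Vietoris
sequence
\begin{equation}\label{eq-mv}
\cdots\to H^p_\rel(Z_{1,R},F)\xrightarrow{\alpha_p}H^p(Z_R,F)
\xrightarrow{\beta_p}H^p_\ab(Z_{2,R},F)\xrightarrow{\delta_p}\cdots,
\end{equation}
with $H^0_\rel$ in degree $0$. Let $\TT_R$ be its torsion for the
$L^2$-metrics. Its canonical element $\varrho_R$ lies in the line
\[
\lambda_R(F)=\det H^\bullet_\rel(Z_{1,R},F)\otimes
\big(\det H^\bullet(Z_R,F)\big)^{-1}\otimes\det H^\bullet_\ab(Z_{2,R},F).
\]

\begin{thm}\label{thm2}
As $R\to+\infty$,
\begin{equation}
\TT_R=2^{\chi'(C_{12})/2}R^{\chi'}\prod_{p=0}^n
{\det}^*\Big(\frac{2-C^p_{12}-(C^p_{12})^{-1}}4\Big)^{\frac p4(-1)^p}
+\OO(R^{\chi'-1}).
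\end{equation}
\end{thm}

The Ray--Singer metric on $\det H^\bullet(Z_R,F)$ is
$\exp(\frac12\theta_R'(0))$ times the $L^2$-metric, and similarly for the two
pieces. Together these give a metric $\norm{\cdot}^\RS$ on $\lambda_R(F)$.

\begin{thm}\label{thm3}
For every $R$,
\begin{equation}\label{eq-thm3}
\norm{\varrho_R}^\RS=2^{-\frac12\chi(Y)\rk(F)}.
\end{equation}
\end{thm}

Written out, \eqref{eq-thm3} reads
\begin{equation}\label{eq-equiv}
\theta_R'(0)-\theta_{1,R}'(0)-\theta_{2,R}'(0)
=2\log\TT_R+\chi(Y)\rk(F)\log2 .
\end{equation}
We reverse the order of \cite{PZZ}: Theorems \ref{thm3} and \ref{thm2} are
proved independently of each other, and Theorem \ref{thm1} then follows from
\eqref{eq-equiv}.

The closest precursors of our proof of Theorem \ref{thm3} are \cite{Vi} and
\cite{Le}. Let $\partial_s$ be Vishik's differential, acting on pairs of forms
on $Z_1$ and $Z_2$ whose pull-backs to $Y$ are in the ratio $s:1$. It gives the
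complex of $Z$ for $s=1$ and the sum of the two pieces for $s=0$. At $s=0$ the
cohomology jumps and eigenvalues tend to zero, unless the connecting map
$\delta$ of \eqref{eq-mv} vanishes. Our observation is that this degeneration
can be removed. Regard $\delta$ as an operator of finite rank between harmonic
forms. Then
\begin{equation}\label{eq-idea}
\partial_s+(1-s)\delta=(1+sE)(\partial_0+\delta)(1+sE)^{-1},
\qquad 0\leqslant s\leqslant1,
\end{equation}
for an explicit bounded operator $E$ with $E^2=0$. For $\partial_0+\delta$, the
gluing formula holds by inspection, with constant $1$. It remains to compute the
anomaly of the isomorphism $1+E$, and this is
\[
\chi(Y)\rk(F)\int_0^1\frac{s\,ds}{1+s^2}=\frac12\chi(Y)\rk(F)\log2 .
\]
Compared with \cite{Le}, three parts of the work disappear: the analysis at the
degenerate end of the family, the variation of the torsions of long exact
sequences, and the heat expansions for the perturbed Laplacians. On the other
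hand, we treat only smooth compact manifolds.

For Theorem \ref{thm2}, we use that the $L^2$-norm of a cohomology class is the
least norm of its representatives. A chain homotopy, cut off slowly along the
neck, makes a representative harmonic on $Y$ and increases its norm by a factor
of at most $1+\OO(R^{-1})$. The singular values of the maps in \eqref{eq-mv} can
then be read off. This replaces the construction of approximate harmonic forms
on $Z_R$ in \cite{PZZ}.

Several ingredients are borrowed. The transmission conditions are Vishik's, and
the device of fixing their domain by a gauge transformation in the collar comes
from \cite{Le}. Proposition \ref{prop-anomaly} is a version, for bounded
conjugations, of the variation formula of \cite{RS}; compare also
\cite{BZ,Le}. The homotopy in Proposition \ref{prop-split} is the usual one
between a chain map and the map it induces on cohomology. For a different
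problem, Mickler \cite{Mi} also avoids a singular family by a unipotent
conjugation built from Hodge theory. Our use of the wave equation follows
\cite{CGT}. For trivial coefficients, Lemma \ref{lem-L} and a sharper
counterpart of Proposition \ref{prop-metric} are in M\"uller--Strohmaier
\cite{MS}.

We take for granted Hodge theory, Weyl's bound and the regularity of
\eqref{eq-theta} on compact manifolds, finite propagation speed, and the
standard description of $C_j$ recalled in \S\ref{s3-1}. No gluing, comparison
or anomaly theorem is assumed.

The plan is the following. In \S\ref{s1}, we prove an anomaly formula for
Hilbert complexes. In \S\ref{s2}, we establish \eqref{eq-idea} and Theorem
\ref{thm3}. In \S\ref{s3}, we obtain Theorems \ref{thm2} and \ref{thm1}. A lemma
of linear algebra is placed in the appendix.

\medskip
\noindent\textbf{Notations.}
We write $\str[\,\cdot\,]=\tr[(-1)^N\,\cdot\,]$, and $r\omega$ for the pull-back
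of a form $\omega$ to $Y$. The $L^2$-norm is $\norm{\cdot}$, except on $Y$,
where it is $|\cdot|$. For a map $T$ of finite rank between Hilbert spaces,
$\Det T$ is the product of its non-zero singular values. Computing $\varrho_R$
with singular vectors gives
\begin{equation}\label{eq-T}
\TT_R=\prod_p\Big(\frac{\Det\alpha_p\,\Det\delta_p}{\Det\beta_p}
\Big)^{(-1)^{p+1}}.
\end{equation}

Two even real functions are fixed throughout. The first is a cut-off
$\psi\in C^\infty_c(-1,1)$ with $0\leqslant\psi\leqslant1$ and $\psi=1$ on
$[-\frac34,\frac34]$. The second is a Schwartz function
\begin{equation}\label{eq-f}
f(x)=\int e^{i\tau x}\hat f(\tau)\,d\tau,\qquad
\hat f\in C^\infty_c(-\tfrac14,\tfrac14),\qquad f(0)=1 .
\end{equation}

\section{Ray--Singer metrics of Hilbert complexes}\label{s1}

This section contains no geometry. In \S\ref{s1-1}, we fix the terminology. In
\S\ref{s1-2}, we compute how the Ray--Singer metric changes under a bounded
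conjugation.

\subsection{Hilbert complexes}\label{s1-1}

A Hilbert complex \cite{BL} is a graded Hilbert space
$W=\bigoplus_{p=0}^nW^p$ with a closed, densely defined operator $d$ of degree
$1$ such that $\im d\subseteq\Ker d$. The operator $D=d+d^*$ is self-adjoint. We
call $d$ \emph{admissible} if $D$ has compact resolvent and its eigenvalue
counting function grows at most polynomially.

Let $d$ be admissible, and let $P$ be the orthogonal projection onto $\Ker D$.
Then $\im d$ is closed, and $H^\bullet(d)=\Ker d/\im d$, with the quotient norm,
is isometric to $\Ker D$. We call this norm the $L^2$-metric. The bounded
operator $k=d^*D^{-2}(1-P)$ takes values in $\Dom d$, and
\begin{equation}\label{eq-k}
dk+kd=1-P\quad\text{on }\Dom d .
\end{equation}
There are orthonormal bases $(x_{p,i})_i$ of $W^p\cap(\Ker d)^\perp$ and
$(y_{p,i})_i$ of $W^{p+1}\cap\im d$ with
\begin{equation}\label{eq-svd}
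dx_{p,i}=\lambda_{p,i}y_{p,i},\qquad d^*y_{p,i}=\lambda_{p,i}x_{p,i},\qquad
0<\lambda_{p,1}\leqslant\lambda_{p,2}\leqslant\cdots .
\end{equation}
In these terms, the function defined by \eqref{eq-theta} is
\begin{equation}\label{eq-theta-d}
\theta_d(z)=\sum_{p,i}(-1)^p\lambda_{p,i}^{-2z}.
\end{equation}
If it extends meromorphically to $\C$ and is regular at $0$, we have the
Ray--Singer metric
$\norm{\cdot}^\RS_d=\exp(\frac12\theta_d'(0))\norm{\cdot}^{L^2}_d$ on
$\det H^\bullet(d)$. The pairing \eqref{eq-svd} also gives the McKean--Singer
identity
\begin{equation}\label{eq-MS}
\str[f(tD)]=\sum_p(-1)^p\dim H^p(d),\qquad t>0 .
\end{equation}

\subsection{An anomaly formula}\label{s1-2}

Let $d_0$ be admissible, let $E$ be a bounded operator of degree $0$, and set
$d_s=e^{sE}d_0e^{-sE}$ for $s\in[0,1]$. We write $D_s$, $P_s$ and
$\lambda_{p,i}(s)$ for the associated objects.

The $\lambda_{p,i}(s)^{-1}$ are the singular values of
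\begin{equation}\label{eq-dinv}
d_s^{-1}:W^{p+1}\cap\im d_s\longrightarrow W^p/(W^p\cap\Ker d_s).
\end{equation}
The operators \eqref{eq-dinv} for $s$ and $s+\e$ are intertwined by the maps
induced by $e^{\e E}$. These maps and their inverses have norm at most
$e^{|\e|\norm E}$. By the min-max principle,
\begin{equation}\label{eq-lip}
\big|\log\lambda_{p,i}(s+\e)-\log\lambda_{p,i}(s)\big|\leqslant2|\e|\norm E .
\end{equation}
As $e^{sE}$ also identifies $H^\bullet(d_0)$ with $H^\bullet(d_s)$, every $d_s$
is admissible.

\begin{prop}\label{prop-anomaly}
Assume that the Ray--Singer metrics of $d_0$ and $d_1$ are defined, and that
\begin{enumerate}
\item[(a)] $\str\big[N\big(f(tD_1)-f(tD_0)\big)\big]=\OO(t)$ as $t\to0$;
\item[(b)] $\str[Ef(tD_s)]$ is bounded for $(s,t)\in[0,1]\times(0,1]$, and for
each $s$ it has a limit $c(s)$ as $t\to0$.
\end{enumerate}
Then, for $0\neq\xi\in\det H^\bullet(d_0)$,
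\begin{equation}\label{eq-anomaly}
\log\frac{\norm{e^E\xi}^\RS_{d_1}}{\norm{\xi}^\RS_{d_0}}
=\int_0^1\re c(s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We differentiate the $L^2$-metric.

Let $K\subseteq W$ be a closed subspace, and let $V\perp K$ be a finite
dimensional subspace with orthogonal projection $P_V$. For $x\in V$, $y\in K$
and small real $\e$,
\[
\norm{e^{\e E}(x+y)}^2=\norm x^2+2\e\re\langle Ex,x\rangle+\norm y^2
+\OO\big(\e^2\norm x^2+|\e|\norm x\norm y+|\e|\norm y^2\big).
\]
The infimum over $y$ is
$\norm x^2+2\e\re\langle Ex,x\rangle+\OO(\e^2)\norm x^2$. Hence
\begin{equation}\label{eq-vol}
\log\Det\big(e^{\e E}:V\to W/e^{\e E}K\big)=\e\re\tr[EP_V]+\OO(\e^2).
\end{equation}
Taking $K=\im d_s$ and $V=W^p\cap\Ker D_s$, and summing over $p$ with signs, we
get
\begin{equation}\label{eq-var-L2}
\frac{\partial}{\partial s}\log\norm{e^{sE}\xi}^{L^2}_{d_s}=\re\str[EP_s].
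\end{equation}

\noindent\textbf{Step 2.} We differentiate the singular values.

By \eqref{eq-lip}, for almost every $s\in(0,1)$ all the $\lambda_{p,i}$ are
differentiable at $s$. Fix such an $s$, and bases \eqref{eq-svd} for $d_s$. The
$m$-th exterior power of \eqref{eq-dinv}, taken at $s+\e$, has norm
$\prod_{i\leqslant m}\lambda_{p,i}(s+\e)^{-1}$. Evaluate it on
$e^{\e E}y_{p,1}\wedge\dots\wedge e^{\e E}y_{p,m}$. Using \eqref{eq-vol} with
$K=0$ for the $y_{p,i}$, and with $K=\Ker d_s$ for the $x_{p,i}$, we find
\[
\sum_{i\leqslant m}\log\frac{\lambda_{p,i}(s+\e)}{\lambda_{p,i}(s)}
\leqslant\e\sum_{i\leqslant m}
\re\big(\langle Ey_{p,i},y_{p,i}\rangle-\langle Ex_{p,i},x_{p,i}\rangle\big)
+\OO(\e^2).
\]
This holds for both signs of $\e$, so the two sides have the same derivative at
$\e=0$. Since $m$ is arbitrary,
\begin{equation}\label{eq-var-lambda}
\frac{\partial}{\partial s}\log\lambda_{p,i}
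=\re\big(\langle Ey_{p,i},y_{p,i}\rangle-\langle Ex_{p,i},x_{p,i}\rangle\big).
\end{equation}

\noindent\textbf{Step 3.} We sum over the spectrum.

The kernels of $D_0$ and $D_1$ have the same dimension in each degree. Therefore
\[
\Theta(t):=-\str\big[N\big(f(tD_1)-f(tD_0)\big)\big]
=\sum_{p,i}(-1)^p\big(f(t\lambda_{p,i}(1))-f(t\lambda_{p,i}(0))\big).
\]
The derivative of $\int_t^\infty f(v\lambda)\,dv/v$ with respect to
$\log\lambda$ is $-f(t\lambda)$. So \eqref{eq-var-lambda} gives, for $t>0$,
\[
\int_t^\infty\Theta(v)\frac{dv}v
=\int_0^1\re\str\big[E\big(f(tD_s)-P_s\big)\big]\,ds .
\]
Termwise integration is allowed by \eqref{eq-lip} and the rapid decay of $f$.
Adding the integral of \eqref{eq-var-L2}, we obtain
\begin{equation}\label{eq-var-t}
\int_t^\infty\Theta(v)\frac{dv}v
+\log\frac{\norm{e^E\xi}^{L^2}_{d_1}}{\norm\xi^{L^2}_{d_0}}
=\int_0^1\re\str[Ef(tD_s)]\,ds .
\end{equation}

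For large $\re z$, we have
\[
\int_0^\infty v^{2z-1}\Theta(v)\,dv
=\big(\theta_{d_1}(z)-\theta_{d_0}(z)\big)\int_0^\infty v^{2z-1}f(v)\,dv .
\]
By (a), the left side is holomorphic for $\re z>-\frac12$. The last integral
continues meromorphically, and equals $\frac1{2z}+\OO(1)$ near $0$. Thus
$\theta_{d_1}(0)=\theta_{d_0}(0)$ and
\[
\int_0^\infty\Theta(v)\frac{dv}v
=\frac12\big(\theta_{d_1}'(0)-\theta_{d_0}'(0)\big).
\]
Now let $t\to0$ in \eqref{eq-var-t}. By (b) and dominated convergence, we get
\eqref{eq-anomaly}.
\end{proof}

\section{A splitting of the de Rham complex}\label{s2}

In this section the length of the neck plays no role. We drop $R$ from the
notation and use only the collar $(-1,1)\times Y$. In \S\ref{s2-1}, we introduce
the transmission conditions. In \S\ref{s2-2}, we construct the operator $E$. In
\S\ref{s2-3}, we compute its anomaly.

\subsection{Transmission conditions}\label{s2-1}

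Let $W_j$ be the space of $F$-valued $L^2$-forms on $Z_j$, and $W=W_1\oplus W_2$.
The closure of $d^F$ on $\Omega^\bullet(Z_j,F)$ is the absolute complex of
$Z_j$, and the closure of $d^F$ on $\{\omega:r\omega=0\}$ is the relative
complex. Both are admissible and have the usual cohomology. Their operators
$d+d^*$, which we denote by $D_{j,\ab}$ and $D_{j,\rel}$, are the Hodge--de Rham
operators with absolute and relative boundary conditions \cite[\S4]{BL}. Under
\eqref{eq-product}, these complexes are the even and odd parts of the de Rham
complex of the double of $Z_j$. In particular, their wave groups $e^{i\tau D}$
move supports by a distance at most $|\tau|$, and send smooth forms vanishing
near $Y$ to smooth forms \cite{Che}.

For $s\in[0,1]$, let $\partial_s$ be the closure of $d^F$ on
\[
\Omega_s=\big\{(\omega_1,\omega_2)\in
\Omega^\bullet(Z_1,F)\oplus\Omega^\bullet(Z_2,F):
r\omega_1=s\,r\omega_2\big\},
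\]
and put $\DD_s=\partial_s+\partial_s^*$. Then
$\DD_0=D_{1,\rel}\oplus D_{2,\ab}$. By Stokes' formula, $\Omega_1$ lies between
$\Omega^\bullet(Z,F)$ and the maximal domain of $d^F$ on the closed manifold
$Z$. So $\partial_1$ is the de Rham complex of $Z$, and $\Omega_1$ computes
$H^\bullet(Z,F)$. The sequence \eqref{eq-mv} is the long exact sequence attached
to the projection $(\omega_1,\omega_2)\mapsto\omega_2$.

We fold the collar by the reflection $\iota(u,y)=(-u,y)$. That is, we regard a
form on the collar as a column $(\iota^*\omega_1,\omega_2)^{\mathsf T}$ of two
forms on $[0,1)\times Y$. By \eqref{eq-product}, folding is unitary and commutes
with $d^F$. Set
\begin{equation}\label{eq-ABU}
A=\begin{pmatrix}0&\psi\\0&0\end{pmatrix},\quad
B=\begin{pmatrix}0&d\psi\wedge\\0&0\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
U_s=\exp\big(\arctan(s)\,\psi J\big),
\end{equation}
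where $\psi=\psi(u)$. Outside the collar, we put $A=B=0$ and $U_s=1$. On $Y$,
both $1+sA$ and $U_s$ send the line $\C(0,1)^{\mathsf T}$ to
$\C(s,1)^{\mathsf T}$. Hence both map $\Omega_0$ onto $\Omega_s$. Applying the
Leibniz rule on $\Omega_0$ and taking closures, we get
\begin{align}
(1+sA)^{-1}\partial_s(1+sA)&=\partial_0+sB,\label{eq-conj-A}\\
U_s^{-1}\partial_sU_s&=\partial_0+\arctan(s)\,d\psi\wedge J.\label{eq-conj-U}
\end{align}
Likewise, $B$ preserves $\Omega_0$ and anticommutes with $d^F$. It therefore
preserves $\Dom\partial_0$ and anticommutes with $\partial_0$.

\subsection{A unipotent isomorphism}\label{s2-2}

Call a bounded operator \emph{triangular} if it vanishes on $W_1$ and maps $W_2$
into $W_1$. The product of two triangular operators is zero, and a triangular
operator of trace class has supertrace zero.

Let $P$ and $k$ be the operators of \eqref{eq-k} for the complex $\partial_0$.
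They preserve $W_1$ and $W_2$. We define the triangular operators
\begin{equation}\label{eq-E}
\delta=PBP,\qquad E=A-kB+PBk .
\end{equation}

\begin{prop}\label{prop-split}
Put $d_s=\partial_s+(1-s)\delta$. Then
\begin{equation}\label{eq-split}
d_s=e^{sE}d_0e^{-sE}\qquad\text{for all }s\in[0,1].
\end{equation}
\end{prop}

\begin{proof}
The operator $G=PBk-kB$ takes values in $\Dom\partial_0$. So $1+sG$ and its
inverse $1-sG$ preserve this domain. On it, \eqref{eq-k} and the relation
$PB\partial_0=-P\partial_0B=0$ give
\[
\partial_0G-G\partial_0=-(\partial_0k+k\partial_0)B-PBk\partial_0
=-(1-P)B-PB(1-P)=\delta-B .
\]
Hence $(\partial_0+sB)(1+sG)=(1+sG)(\partial_0+s\delta)$. Since
$(1+sA)(1+sG)=1+sE=e^{sE}$, \eqref{eq-conj-A} yields
$\partial_s=e^{sE}(\partial_0+s\delta)e^{-sE}$. Finally
$e^{sE}\delta e^{-sE}=\delta$, and \eqref{eq-split} follows.
\end{proof}

The complex $d_0=\partial_0+\delta$ is the orthogonal sum of $\partial_0$ on
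$\Ker P$ and of $\delta$ on the finite dimensional space $PW_1\oplus PW_2$. It
is therefore admissible, and its Ray--Singer metric is defined. The complex
$d_1=\partial_1$ is the de Rham complex of $Z$.

\begin{lemma}\label{lem-rho}
For $0\neq\xi\in\det H^\bullet(d_0)$, we have
$\norm\varrho^\RS=\norm\xi^\RS_{d_0}\big/\norm{e^E\xi}^\RS_{d_1}$.
\end{lemma}

\begin{proof}
The isomorphism $e^E$ from $d_0$ to $d_1$ is the identity on the subcomplex
$W_1$ and on the quotient $W_2$. So it identifies \eqref{eq-mv} with
\begin{equation}\label{eq-mv0}
\cdots\to PW_1^p\to H^p(d_0)\to PW_2^p\xrightarrow{\ \delta\ }PW_1^{p+1}
\to\cdots .
\end{equation}
In particular, $\delta$ is the connecting map of \eqref{eq-mv}. The space
$H^\bullet(d_0)$ is the orthogonal sum of the cokernel and the kernel of
$\delta:PW_1\to PW_2$. Thus the two other maps in \eqref{eq-mv0} are partial
isometries. By \eqref{eq-T} and \eqref{eq-theta-d}, the torsion of
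\eqref{eq-mv0} is
\[
\prod_p(\Det\delta_p)^{(-1)^{p+1}}
=\exp\Big(\frac12\theta_{d_0}'(0)-\frac12\theta_{\partial_0}'(0)\Big).
\]
This says that the canonical element of \eqref{eq-mv0} has Ray--Singer norm $1$.
Passing to \eqref{eq-mv} changes only the metric on the middle factor of
$\lambda(F)$, which has exponent $-1$. The lemma follows.
\end{proof}

\subsection{Small time supertraces and a proof of Theorem \ref{thm3}}
\label{s2-3}

Let $\kappa$ be multiplication by the characteristic function of
$\{|u|<\frac13\}$. It commutes with $U_s$.

\begin{lemma}\label{lem-local}
For $s\in[0,1]$ and $t\in(0,1]$,
\begin{equation}\label{eq-local}
f(t\DD_s)=U_s\,f(t\DD_0)\,\kappa\,U_s^{-1}+f(t\DD_0)(1-\kappa).
\end{equation}
Moreover,
\begin{equation}\label{eq-euler}
\str[f(tD_{2,\ab})\kappa]-\str[f(tD_{1,\rel})\kappa]=\chi(Y)\rk(F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth form vanishing near $Y$, and put
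$\omega(\tau)=e^{i\tau\DD_0}\omega$ for $|\tau|\leqslant\frac14$.

Suppose that $\omega$ is supported in $\{|u|<\frac13\}$. Then $\omega(\tau)$ is
supported in $\{|u|<\frac34\}$, where $d\psi=0$. Since $U_s$ is unitary,
\eqref{eq-conj-U} and its adjoint give
$\DD_sU_s\omega(\tau)=U_s\DD_0\omega(\tau)$. By uniqueness for the wave
equation, $e^{i\tau\DD_s}U_s\omega=U_s\omega(\tau)$.

Suppose instead that $\kappa\omega=0$. Then $\omega(\tau)$ is smooth and
vanishes near $Y$. On such forms $\DD_s=\DD_0$, so
$e^{i\tau\DD_s}\omega=\omega(\tau)$.

These two kinds of forms are dense in $\im\kappa$ and $\Ker\kappa$ respectively.
Now \eqref{eq-local} follows from \eqref{eq-f}.

The same two uniqueness arguments show that $\iota$ carries
$f(tD_{1,\rel})\kappa$ to $f(tD_{2,\rel})\kappa$, and that
$f(tD_{2,\ab})(1-\kappa)=f(tD_{2,\rel})(1-\kappa)$. Hence the left side of
\eqref{eq-euler} equals
\[
\str[f(tD_{2,\ab})]-\str[f(tD_{2,\rel})].
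\]
By \eqref{eq-MS}, this is $\big(\chi(Z_2)-\chi(Z_2,Y)\big)\rk(F)=\chi(Y)\rk(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We apply Proposition \ref{prop-anomaly} to the family \eqref{eq-split}. Here
$D_s-\DD_s=(1-s)(\delta+\delta^*)$ has finite rank. By Duhamel's formula, the
trace norm $\norm{\cdot}_1$ satisfies
$\norm{e^{i\tau D_s}-e^{i\tau\DD_s}}_1\leqslant2|\tau|\norm\delta_1$. So,
uniformly in $s$,
\begin{equation}\label{eq-duhamel}
\norm{f(tD_s)-f(t\DD_s)}_1=\OO(t).
\end{equation}
It is therefore enough to check (a) and (b) with $\DD_s$ in place of $D_s$.
Write $\Phi=f(t\DD_0)$. This operator is of trace class and preserves $W_1$ and
$W_2$.

Since $U_1$ commutes with $N$, \eqref{eq-local} gives
$\str[Nf(t\DD_1)]=\str[N\Phi]$. This proves (a).

For (b), we use the decomposition \eqref{eq-E} of $E$. The operator $PBk$ has
finite rank, while $f(t\DD_s)$ is uniformly bounded and tends strongly to $1$ as
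$t\to0$. So $\str[PBk\,f(t\DD_s)]$ is bounded and tends to $\str[PBk]=0$.

Next, $(A-kB)\Phi(1-\kappa)$ is triangular. The forms in the image of
$\Phi\kappa$ are supported in $\{|u|<\frac34\}$, so $BU_s\Phi\kappa=0$. Thus
\eqref{eq-local} gives
\[
\str\big[(A-kB)f(t\DD_s)\big]=\str\big[U_s^{-1}AU_s\,\Phi\kappa\big].
\]
On $\{|u|<\frac34\}$, we have
\[
U_s^{-1}AU_s=\frac1{1+s^2}\begin{pmatrix}-s&1\\-s^2&s\end{pmatrix}.
\]
Only the diagonal entries contribute to the supertrace. By \eqref{eq-euler}, (b)
holds with
\[
c(s)=\frac s{1+s^2}\,\chi(Y)\rk(F).
\]
Proposition \ref{prop-anomaly} and Lemma \ref{lem-rho} now give
\[
\log\norm\varrho^\RS=-\int_0^1c(s)\,ds=-\frac12\chi(Y)\rk(F)\log2,
\]
which is Theorem \ref{thm3}.
\end{proof}

\section{Asymptotics of the Mayer--Vietoris torsion}\label{s3}

We now let $R$ tend to infinity. In \S\ref{s3-1}, we express $C_j$ in terms of
cohomology. In \S\ref{s3-2}, we represent \eqref{eq-mv} by forms whose pull-back
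to $Y$ is harmonic. In \S\ref{s3-3}, we estimate their norms. In \S\ref{s3-4},
we deduce Theorems \ref{thm2} and \ref{thm1}.

\subsection{Limiting values and the scattering matrix}\label{s3-1}

Let $\Pi$ be the orthogonal projection of $\Omega^\bullet(Y,F)$ onto $\hh$. On a
cylinder, we write $\omega=\omega'+du\wedge\omega''$ and
$\Pi\omega=\Pi\omega'+du\wedge\Pi\omega''$. We have
\begin{equation}\label{eq-cyl}
\begin{split}
d^F\omega&=d^F_Y\omega'
+du\wedge\Big(\frac{\partial\omega'}{\partial u}-d^F_Y\omega''\Big),\\
d^{F,*}\omega&=d^{F,*}_Y\omega'-\frac{\partial\omega''}{\partial u}
-du\wedge d^{F,*}_Y\omega''.
\end{split}
\end{equation}
So $\Pi\omega'$ is constant in $u$ if $\omega$ is closed, and $\Pi\omega''$ is
constant if $\omega$ is coclosed.

An extended $L^2$-solution on $Z_{j,\infty}$ is a solution of $D^F\omega=0$
which differs on the cylinder from some constant
$\hat\omega\in\hh\oplus du\wedge\hh$ by an $L^2$-form. By separation of
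variables, $\omega-\hat\omega$ and its derivatives decay exponentially. Let
$\LL_j$ be the space of the limiting values $\hat\omega$. All we need from
scattering theory is the following description of $C_j$ \cite[\S4]{Mu94}: it is
the self-adjoint involution whose $(+1)$-eigenspace is $\LL_j$, and it
anticommutes with $du\wedge-\,i_{\partial/\partial u}$. In particular,
$\dim\LL_j=\dim\hh$.

Let $L_j\subseteq\hh$ correspond to the image of
$H^\bullet(Z_j,F)\to H^\bullet(Y,F)$. Let $L_j^\perp$ be its orthogonal
complement in $\hh$, and let $\Pi_j:\hh\to L_j$ be the orthogonal projection.

Every $h\in L_j$ has a closed extension $\tilde h$ to $Z_{j,\infty}$ which equals
$h$ on the cylinder. Indeed, some closed form equals $h+d^F\eta$ on the union of
the collar and the cylinder, and we subtract the differential of a cut-off of
$\eta$. We choose $\tilde h$ to depend linearly on $h$.

\begin{lemma}\label{lem-L}
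Let $\omega$ be an extended $L^2$-solution with limiting value $a+du\wedge b$.
Then $\Pi\omega=a+du\wedge b$ on the cylinder, and for
$\eta\in\Omega^\bullet(Z_{j,R},F)$ with $r\eta\in\hh$,
\begin{equation}\label{eq-green}
\langle d^F\eta,\omega\rangle_{Z_{j,R}}=\pm\langle r\eta,b\rangle_Y .
\end{equation}
Moreover, $\LL_j=L_j\oplus du\wedge L_j^\perp$.
\end{lemma}

\begin{proof}
The form $\omega$ is bounded, and $d^F\omega=-d^{F,*}\omega$ decays
exponentially. Integration by parts gives
$\norm{d^F\omega}^2=-\langle d^F\omega,d^{F,*}\omega\rangle=0$. Thus $\omega$ is
closed and coclosed. It follows that $\Pi\omega$ is constant, that $a\in L_j$,
and, by Green's formula, that \eqref{eq-green} holds. Taking $\eta=\tilde h$
shows that $b\in L_j^\perp$. Hence
$\LL_j\subseteq L_j\oplus du\wedge L_j^\perp$, and the two spaces have the same
dimension.
\end{proof}

Put $S_j=2\Pi_j-1$. By Lemma \ref{lem-L}, $C_j$ acts as $S_j$ on $\hh$ and as
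$-S_j$ on $du\wedge\hh$. Therefore
\begin{equation}\label{eq-C12}
C^p_{12}\simeq S_2S_1\big|_{\hh^p}\oplus S_2S_1\big|_{\hh^{p-1}} .
\end{equation}

\subsection{A model of the Mayer--Vietoris sequence}\label{s3-2}

For $j=1,2$, set
\[
V_j=\frac{\{\omega\in\Omega^\bullet(Z_{j,R},F):d^F\omega=0,\ r\omega\in\hh\}}
{\{d^F\eta:\eta\in\Omega^\bullet(Z_{j,R},F),\ r\eta=0\}},
\qquad\norm v=\inf_{\omega\in v}\norm\omega .
\]
The map $r:V_j\to\hh$ has image $L_j$. Its kernel is
$H^\bullet_\rel(Z_{j,R},F)$, on which $\norm{\cdot}$ is the $L^2$-metric. For
$\omega\in v$, we have $\Pi\omega'=rv$ along the whole cylinder, so
\begin{equation}\label{eq-lower}
\norm v^2\geqslant R\,|rv|^2 .
\end{equation}
Thus $V_j$ is a finite dimensional graded Hermitian space.

Define $e_j:\hh\to\Ker r\subseteq V_j$ by $e_jh=[d^F\eta]$, where $\eta$ is any
form with $r\eta=h$. This map has degree $1$. We have $e_jh=0$ exactly when $h$
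is the pull-back of a closed form, so $\Ker e_j=L_j$.

\begin{prop}\label{prop-model}
Passing to cohomology classes gives isomorphisms
\begin{equation}\label{eq-model}
\begin{split}
H^\bullet_\rel(Z_{1,R},F)&\simeq\Ker(r|_{V_1}),\qquad
H^\bullet_\ab(Z_{2,R},F)\simeq V_2/e_2\hh,\\
H^\bullet(Z_R,F)&\simeq
\frac{\{(v_1,v_2)\in V_1\oplus V_2:rv_1=rv_2\}}{\{(e_1h,e_2h):h\in\hh\}},
\end{split}
\end{equation}
under which the maps of \eqref{eq-mv} become
\begin{equation}\label{eq-maps}
\alpha(v_1)=(v_1,0),\qquad\beta(v_1,v_2)=v_2,\qquad\delta(v_2)=e_1rv_2 .
\end{equation}
The norms induced by $V_1$ and $V_2$ agree with the $L^2$-metrics up to a factor
$1+\OO(R^{-1})$.
\end{prop}

\begin{proof}
The relative cohomology has already been discussed. Let $k_Y$ be the operator of
\eqref{eq-k} for the de Rham complex of $Y$. On the neck, put
$k_Y\omega=k_Y\omega'-du\wedge k_Y\omega''$. By \eqref{eq-cyl}, we have
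$d^Fk_Y+k_Yd^F=1-\Pi$ there. Let $\psi_R(u)=\psi(u/R)$, extended by zero outside
the neck. For a smooth closed form $\omega$ on $Z_R$ or on $Z_{2,R}$, set
\[
\omega_R=\omega-d^F(\psi_Rk_Y\omega)
=\big(1-\psi_R(1-\Pi)\big)\omega-d\psi_R\wedge k_Y\omega .
\]
This form is cohomologous to $\omega$, and $r\omega_R=\Pi r\omega\in\hh$. The
operator $1-\psi_R(1-\Pi)$ has norm at most $1$ on each slice, $k_Y$ is bounded,
and $d\psi_R=\OO(R^{-1})$. Hence
\[
\norm{\omega_R}\leqslant\big(1+\OO(R^{-1})\big)\norm\omega .
\]
The $L^2$-norm of a class is the least norm of a representative. So we have
proved that the maps to cohomology are onto, and that the quotient norms have the
asserted property.

We determine the kernels, computing $H^\bullet(Z_R,F)$ with the complex
$\Omega_1$ of \S\ref{s2-1}. Let $\omega=d^F\eta$ with $r\omega\in\hh$. Then
$d^F_Yr\eta$ is exact and harmonic, hence zero. So $r\eta=h+d^F_Y\zeta$ with
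$h\in\hh$. Subtracting from $\eta$ the differential of an extension of $\zeta$,
we may assume that $r\eta=h$. Then $\omega$ represents $e_2h$ in the case of
$Z_{2,R}$, and $(e_1h,e_2h)$ in the case of $Z_R$. Conversely, these elements
are represented by exact forms. This gives \eqref{eq-model}. The formulas
\eqref{eq-maps} are the definitions of the three maps.
\end{proof}

\subsection{Asymptotics of the metrics}\label{s3-3}

Let $M_j$ be the orthogonal complement of $\Ker r$ in $V_j$, and let $K_j$ be
the orthogonal complement of $e_j\hh$ in $\Ker r$. Then
\begin{equation}\label{eq-decomp}
V_j=e_j\hh\oplus K_j\oplus M_j,
\end{equation}
and the maps $e_j:L_j^\perp\to e_j\hh$ and $r:M_j\to L_j$ are bijective.

\begin{prop}\label{prop-metric}
There is a constant $c>0$, independent of $R$, such that for $v\in M_j$ and
$h\in L_j^\perp$,
\begin{equation}\label{eq-metric}
R\,|rv|^2\leqslant\norm v^2\leqslant(R+c)\,|rv|^2,\qquad
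\frac{|h|^2}{R+c}\leqslant\norm{e_jh}^2\leqslant\frac{|h|^2}R .
\end{equation}
\end{prop}

\begin{proof}
The first inequality is \eqref{eq-lower}. The vector $v$ has the least norm among
the elements of $V_j$ with pull-back $rv$. Comparison with $\widetilde{rv}$ gives
the second.

By Lemma \ref{lem-L}, there is an extended $L^2$-solution $\omega$ with limiting
value $du\wedge h$, and we may choose it to depend linearly on $h$. Since
$\Pi\omega=du\wedge h$ and $(1-\Pi)\omega$ is square integrable,
$\norm\omega^2_{Z_{j,R}}\leqslant(R+c)|h|^2$. If $r\eta=h$, then
\eqref{eq-green} gives
\[
|h|^2\leqslant\norm{d^F\eta}\,(R+c)^{1/2}|h| .
\]
This is the third inequality. For the fourth, take $\eta=\phi(u)h$, where $\phi$
is a smooth function equal to $1$ at $u=0$ and vanishing near $Z_j$. Then
$\norm{d^F\eta}^2=|h|^2\int|\phi'|^2du$, and the infimum of the integral over
such $\phi$ is $1/R$.
\end{proof}

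\subsection{Proofs of Theorems \ref{thm2} and \ref{thm1}}\label{s3-4}

The map $1-\Pi_1:L_2^p\to\hh^p$ does not depend on $R$. Let $m_p$ be its rank
and $\sigma_p$ the product of its non-zero singular values. Put
\[
a_p=\dim(L_1^\perp\cap L_2^\perp\cap\hh^p),\qquad b_p=\dim(L_1^p\cap L_2^p).
\]

\begin{proof}[Proof of Theorem \ref{thm2}]
We modify the metric of $V_j$. We keep \eqref{eq-decomp} orthogonal, leave the
metric of $K_j$ unchanged, and impose
\[
\norm v^2=R\,|rv|^2\quad(v\in M_j),\qquad
\norm{e_jh}^2=R^{-1}|h|^2\quad(h\in L_j^\perp).
\]
By Propositions \ref{prop-model} and \ref{prop-metric}, the metrics then induced
on the spaces \eqref{eq-model} differ from the $L^2$-metrics by factors
$1+\OO(R^{-1})$. The dimensions do not depend on $R$, so the torsion changes by
a factor of the same kind. We compute it exactly for the new metrics.

For $x_j\in L_j^\perp$, the scalar product of $(e_1x_1,e_2x_2)$ with
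$(e_1h,e_2h)$ is $R^{-1}\langle x_1+x_2,h\rangle_Y$. Replacing the quotients in
\eqref{eq-model} by orthogonal complements, we get the orthogonal decompositions
\begin{gather*}
H^\bullet_\rel(Z_{1,R},F)=e_1\hh\oplus K_1,\qquad
H^\bullet_\ab(Z_{2,R},F)=K_2\oplus M_2,\\
H^\bullet(Z_R,F)=Q\oplus K_1\oplus K_2\oplus M,
\end{gather*}
where
\[
Q=\{(e_1x,-e_2x):x\in L_1^\perp\cap L_2^\perp\},\qquad
M=\{(v_1,v_2)\in M_1\oplus M_2:rv_1=rv_2\}.
\]
By \eqref{eq-maps}, the three maps are as follows.
\begin{itemize}
\item[-] $\alpha$ is the identity on $K_1$. For $x\in L_1^\perp$, it sends $e_1x$
to $\frac12(e_1x_0,-e_2x_0)\in Q$, where $x_0$ is the orthogonal projection of
$x$ onto $L_1^\perp\cap L_2^\perp$. So $\Det\alpha_p=2^{-a_{p-1}/2}$.
\item[-] $\beta$ vanishes on $Q\oplus K_1$ and is the identity on $K_2$. It maps
$M\simeq L_1\cap L_2$ into $M_2$, dividing norms by $\sqrt2$. So
$\Det\beta_p=2^{-b_p/2}$.
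\item[-] $\delta$ vanishes on $K_2$. Under the isometries
$R^{1/2}r:M_2\to L_2$ and $R^{1/2}e_1:L_1^\perp\to e_1\hh$, it becomes
$R^{-1}(1-\Pi_1)$. So $\rk\delta_p=m_p$ and $\Det\delta_p=R^{-m_p}\sigma_p$.
\end{itemize}
Inserting these values in \eqref{eq-T}, we obtain
\begin{equation}\label{eq-logT}
\log\TT_R=\sum_p(-1)^p\Big(m_p\log R-\frac{a_p+b_p}2\log2-\log\sigma_p\Big)
+\OO(R^{-1}).
\end{equation}

It remains to identify the three sums. By the exactness of \eqref{eq-mv}, the
expression in braces in \eqref{eq-chi} equals $-(m_p+m_{p-1})$. By
\eqref{eq-C12} and Lemma \ref{lem-proj} below,
\begin{gather*}
\dim\Ker(C^p_{12}-1)=(a_p+b_p)+(a_{p-1}+b_{p-1}),\\
{\det}^*\Big(\frac{2-C^p_{12}-(C^p_{12})^{-1}}4\Big)=\sigma_p^4\,\sigma_{p-1}^4 .
\end{gather*}
Any sequence with $w_{-1}=w_n=0$ satisfies
$\sum_{p=0}^n(-1)^pp\,(w_p+w_{p-1})=-\sum_p(-1)^pw_p$. Hence
\begin{gather*}
\chi'=\sum_p(-1)^pm_p,\qquad\chi'(C_{12})=-\sum_p(-1)^p(a_p+b_p),\\
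\sum_p\frac p4(-1)^p\log{\det}^*\Big(\frac{2-C^p_{12}-(C^p_{12})^{-1}}4\Big)
=-\sum_p(-1)^p\log\sigma_p .
\end{gather*}
With these identities, the exponential of \eqref{eq-logT} is the formula of
Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the logarithm in Theorem \ref{thm2}, whose relative error is
$\OO(R^{-1})$, and substitute it in \eqref{eq-equiv}.
\end{proof}

\section{Appendix}\label{s4}

The following fact belongs to the classical theory of two subspaces \cite{Hal}.
An equivalent determinant identity is used in \cite{PZZ}.

\begin{lemma}\label{lem-proj}
Let $\Pi_1,\Pi_2$ be the orthogonal projections onto subspaces $L_1,L_2$ of a
finite dimensional Hermitian space, and let $S_j=2\Pi_j-1$. Then
\begin{gather*}
\Ker(S_2S_1-1)=(L_1\cap L_2)\oplus(L_1^\perp\cap L_2^\perp),\\
{\det}^*\Big(\frac{2-S_2S_1-S_1S_2}4\Big)=\Det\big((1-\Pi_1)|_{L_2}\big)^4 .
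\end{gather*}
\end{lemma}

\begin{proof}
The equation $S_2S_1x=x$ means $\Pi_1x=\Pi_2x$, which gives the first identity.

The operator in the second identity is $X=(\Pi_1-\Pi_2)^2$. It commutes with
$\Pi_1$ and $\Pi_2$, and $0\leqslant X\leqslant1$. On $L_2$ it equals
$\Pi_2(1-\Pi_1)\Pi_2$, so
${\det}^*(X|_{L_2})=\Det\big((1-\Pi_1)|_{L_2}\big)^2$. The map
$T=(1-\Pi_2)\Pi_1:L_2\to L_2^\perp$ commutes with $X$. Moreover,
$T^*T=X(1-X)$ on $L_2$ and $TT^*=X(1-X)$ on $L_2^\perp$. So every eigenvalue of
$X$ in $(0,1)$ has the same multiplicity on $L_2$ and on $L_2^\perp$. Hence
${\det}^*(X|_{L_2^\perp})={\det}^*(X|_{L_2})$, and the lemma is proved.
\end{proof}

\end{document}
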